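\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{problems}{Problems}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Cay}{\operatorname{Cay}}

\title{Minimal hereditary classes of unbounded chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of finite graphs is \emph{$\chi$-minimal} if the chromatic number is unbounded on the class and bounded on each of its proper hereditary subclasses. The complete graphs and the Burling graphs form the two examples known so far. We prove that there are $2^{\aleph_0}$ such classes. In fact, every class of bounded chromatic number in which some graph has an edge is contained in $2^{\aleph_0}$ $\chi$-minimal classes with the same clique number. The construction uses uniformly recurrent words of Toeplitz type and lexicographical sums of labelled vertices, arranged along the branches of a tree.
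\end{abstract}

\section{Introduction and presentation of the results}

All graphs in this paper are simple and undirected. Suppose that a class of graphs has unbounded chromatic number. One may try to simplify it by forbidding one of its members as an induced subgraph while keeping the chromatic number unbounded. With the class of all graphs this can be repeated forever: by a theorem of Erd\H os \cite{erdos}, we may forbid the cycles one after the other. With the complete graphs it cannot be done even once. Which other classes admit no such simplification?

A graph $H$ \emph{embeds} in a graph $G$ if it is isomorphic to an induced subgraph of $G$. A class of finite graphs is \emph{hereditary} if it contains every graph that embeds in one of its members. Its \emph{clique number} is the supremum of the clique numbers of its members. We call a hereditary class \emph{$\chi$-minimal} if its members have unbounded chromatic number and the members of each proper hereditary subclass have bounded chromatic number.

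A second example was found only recently. Abrishami, Bria\'nski, Davies, Du, Masa\v r\'ikov\'a, Rz\k a\.zewski and Walczak \cite{abrishami} proved that the induced subgraphs of the triangle-free graphs of Burling \cite{burling} form a $\chi$-minimal class, and pointed out that it is the second one known. This leaves the problem of whether there are others, and how many. To our knowledge, no third example and no example with clique number $3$ has been given. Our main result answers the problem.

\begin{theorem}\label{thm:main}
Let $\CC$ be a class of finite graphs of bounded chromatic number, not all of them edgeless. There are $2^{\aleph_0}$ $\chi$-minimal classes which contain $\CC$ and have the same clique number as $\CC$.
\end{theorem}

The hypothesis on the chromatic number is necessary, by the definition of minimality. For instance, there are $2^{\aleph_0}$ $\chi$-minimal classes of triangle-free graphs, and there is a $\chi$-minimal class of $K_4$-free graphs which contains every $3$-colourable graph.

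Theorem \ref{thm:main} also strengthens a result of Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan \cite{girao}, which followed the work of Carbonero, Hompe, Moore and Spirkl \cite{carbonero} and of Bria\'nski, Davies and Walczak \cite{bdw}. They showed that for every graph $F$ with an edge there are graphs of unbounded chromatic number, with the same clique number as $F$, whose $F$-free induced subgraphs have bounded chromatic number. Taking $\CC:=\{F\}$, we get a hereditary class which has this property for $F$ and, at the same time, for every other one of its members.

One consequence is that no countable list of obstructions accounts for large chromatic number.

\begin{corollary}\label{cor:basis}
Let $\mathfrak B$ be a family of hereditary classes of unbounded chromatic number. If every hereditary class of triangle-free graphs of unbounded chromatic number includes a member of $\mathfrak B$, then $|\mathfrak B|=2^{\aleph_0}$.
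\end{corollary}

Indeed, every $\chi$-minimal class of triangle-free graphs must itself belong to $\mathfrak B$.

Our method comes from the work of Pouzet and Zaguia \cite{pz} on a different question. They constructed $2^{\aleph_0}$ graphs which contain arbitrarily long induced paths and embed in each of their induced subgraphs with that property. Their graphs are lexicographical sums of paths labelled by a uniformly recurrent word. Recurrence gives minimality, since a long path displays every short factor of the word, and changing the word changes the \emph{age} of the graph, that is, the class of finite graphs which embed in it. We follow this plan with the chromatic number in place of the length of a path, and we obtain the counterpart of their theorem.

\begin{theorem}\label{thm:infinite}
There are $2^{\aleph_0}$ countable triangle-free graphs of infinite chromatic number, with pairwise incomparable ages, each of which embeds in all its induced subgraphs of infinite chromatic number.
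\end{theorem}

Unlike the ages in \cite{pz}, ours are far from being well-quasi-ordered: they contain all bipartite graphs. We do not know the answers to the following.

\begin{problems}
\begin{enumerate}[(i)]
\item Is there a $\chi$-minimal class of graphs of girth at least five?
\item Are there uncountably many $\chi$-minimal classes which omit some bipartite graph?
\end{enumerate}
\end{problems}

\subsubsection*{An outline of the proof of Theorem \ref{thm:main}}

Labels from a finite set cannot be placed on the vertices, as they are in \cite{pz}, because one of the label classes would still have large chromatic number. We place integer weights on pairs of vertices instead. The vertices form a forest carrying a second order $\sqsubset$, of the kind that underlies Burling's graphs, and the weights are additive along $\sqsubset$. A word $U$, seen as a subset of $\ZZ$, tells which weights are edges. On each chain of $\sqsubset$ the resulting graph is a lexicographical sum of labelled vertices, but the labels of different chains need not fit together. This makes the chromatic number unbounded.

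Fix a prime $p$ and suppose that $U$ contains no multiple of $p$. The heart of the proof is Theorem \ref{thm:forcing}: if the chromatic number is large, then any prescribed weighted forest occurs, with its weights correct modulo any prescribed power of $p$. If $U$ is a Toeplitz word, a finite graph depends only on such residues. Hence the class $\GG_U$ of all graphs obtained from $U$ is $\chi$-minimal (Proposition \ref{prop:minimal}). It remains to choose the words. We build them from periodic approximations, inserting the members of $\CC$ one at a time. A periodic word always misses some triangle-free $3$-colourable graph (Lemma \ref{lem:periodic}), and this lets us branch at each step.

Several other ingredients have a known origin. Descriptions of Burling's graphs by trees appear in \cite{kpw,pt}. The use of residues of distances in an order comes from \cite{carbonero,bdw,girao}, and the encoding of a graph by integers with distinct triple sums is used in \cite{girao}. Lemma \ref{lem:levels} is a version of the levelling argument of Gy\'arf\'as \cite{gyarfas}. All the proofs needed are given below.

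\section{Prerequisites}

Classes consist of finite graphs and are closed under isomorphism. A prime $p$ is fixed. By a \emph{power of $p$} we mean $p^j$ with $j\geq1$.

\subsection{Minimality, recurrence and Toeplitz words}

An infinite word is \emph{uniformly recurrent} if each of its finite factors occurs in every sufficiently long factor. Minimality of a class is a property of the same form.

\begin{fact}\label{fact:rec}
A hereditary class $\GG$ of unbounded chromatic number is $\chi$-minimal if and only if each $H\in\GG$ embeds in every member of $\GG$ of sufficiently large chromatic number.
\end{fact}

This holds because the members of $\GG$ in which $H$ does not embed form a proper hereditary subclass, and every proper hereditary subclass lies in one of these. Note also that two distinct $\chi$-minimal classes are incomparable under inclusion.

We identify a set $U\subseteq\ZZ$ with its characteristic word. We say that $U$ is \emph{periodic} if it is a union of residue classes modulo a power $q$ of $p$; then $q$ is a \emph{period} of $U$. We say that $U$ is \emph{Toeplitz} if for every $n\in\ZZ$ there is a power $q$ of $p$ such that $n+q\ZZ$ is either included in $U$ or disjoint from $U$ (see \cite{jk}). In a Toeplitz word every finite factor reappears along an arithmetic progression, so the word is uniformly recurrent. A word is \emph{admissible} if it is Toeplitz, non-empty and disjoint from $p\ZZ$.

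If $U=-U$ and $0\notin U$, then $\Cay(U)$ denotes the graph on $\ZZ$ in which two integers are adjacent when their difference is in $U$.

\subsection{Nested forests, weights and lexicographical sums}

\begin{definition}
A \emph{nested forest} is a finite set with two strict partial orders $<$ and $\sqsubset$ such that:
\begin{enumerate}[(N1)]
\item for each $z$, the set $\{x: x<z\}$ is totally ordered by $<$;
\item $x\sqsubset y$ implies $x<y$;
\item $x<y<z$ and $x\sqsubset z$ imply $y\sqsubset z$.
\end{enumerate}
\end{definition}

Unless $\sqsubset$ is mentioned, the words \emph{chain}, \emph{comparable}, \emph{minimal} and \emph{least} refer to $<$. A \emph{leaf} is a maximal element. We write $x\parallel y$ if $x$ and $y$ are distinct and incomparable.

\begin{fact}\label{fact:basic}
In a nested forest the following hold.
\begin{enumerate}[(a)]
\item If $x\parallel y$, $x\leq x'$ and $y\leq y'$, then $x'\parallel y'$.
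\item If $x\sqsubset y<z$, then $x\sqsubset z$ if and only if $y\sqsubset z$.
\item For $x\sqsubset z$, the set $\{y:x\sqsubset y\sqsubset z\}$ is totally ordered by $\sqsubset$.
\end{enumerate}
\end{fact}
\begin{proof}
Item (a) follows from (N1), and (b) from (N3) and the transitivity of $\sqsubset$. Two elements of the set in (c) are comparable by (N1), and (b) then applies.
\end{proof}

\begin{definition}
A \emph{weighted forest} is a nested forest with an integer \emph{weight} $c(x,y)$ for each pair $x\sqsubset y$, such that
\[c(x,z)=c(x,y)+c(y,z)\quad\text{whenever }x\sqsubset y\sqsubset z.\]
For a weighted forest $S$ and $U\subseteq\ZZ$, the graph $G_U(S)$ has the elements of $S$ as vertices, and its edges are the pairs $x\sqsubset y$ with $c(x,y)\in U$. The class of all graphs $G_U(S)$ is denoted by $\GG_U$.
\end{definition}

Subsets and disjoint unions of weighted forests are weighted forests. Hence $\GG_U$ is hereditary and closed under disjoint unions. We put $c(x,x):=0$.

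\begin{fact}\label{fact:potential}
Let $W$ be a chain of a weighted forest, or a set of the form $\{m\}\cup\{z:m\sqsubset z\}$. There is a map $t:W\to\ZZ$ such that $c(x,y)=t(y)-t(x)$ for all $x\sqsubset y$ in $W$.
\end{fact}
\begin{proof}
In the second case, put $t(z):=c(m,z)$. If $W$ is a chain and $x\in W$, let $\hat x$ be the greatest element of $\{x\}\cup\{z\in W:x\sqsubset z\}$ and put $t(x):=-c(x,\hat x)$. If $x\sqsubset y$ in $W$, then $\hat x=\hat y$ by Fact \ref{fact:basic}(b), and the equality follows from additivity.
\end{proof}

In the lexicographical sum of \cite{pz}, labelled graphs are indexed by a chain, and a vertex labelled $a$ is joined to a vertex labelled $b$ in a later summand when $a\star b=1$, for a fixed operation $\star$. Let $a\star b=1$ mean $b-a\in U$. The sum of $n$ single vertices labelled $t_1,\dots,t_n$ is then $G_U(S)$, where $S$ is the chain $1\sqsubset\dots\sqsubset n$ with $c(i,j):=t_j-t_i$. Conversely, by Fact \ref{fact:potential}, every $\sqsubset$-chain of a weighted forest induces such a sum. A clique of $G_U(S)$ is a $\sqsubset$-chain, so we get:

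\begin{fact}\label{fact:clique}
If $U=-U$ and $0\notin U$, the clique number of $\GG_U$ is at most that of $\Cay(U)$.
\end{fact}

\subsection{Burling's construction}

We say that $z$ \emph{covers} $x$ if $x\sqsubset z$ and there is no $y$ with $x\sqsubset y\sqsubset z$. These pairs are the edges of the \emph{covering graph}. The next proof is Burling's argument \cite{burling}, written in our terms.

\begin{lemma}\label{lem:burling}
If $U\neq\emptyset$, then $\GG_U$ has unbounded chromatic number.
\end{lemma}
\begin{proof}
For a leaf $\ell$ of a nested forest, let $A(\ell)$ be the set of $\sqsubset$-maximal elements of $\{x:x\leq\ell\}$. We construct nested forests $T_k$ such that every proper colouring of the covering graph of $T_k$ uses at least $k$ colours on some set $A(\ell)$. Let $T_1$ be a single element.

To get $T_{k+1}$, put a copy $T^\ell$ of $T_k$ above each leaf $\ell$ of $T_k$. Then put two new incomparable leaves $y_{\ell'}$ and $z_{\ell'}$ above each leaf $\ell'$ of each $T^\ell$. The order $\sqsubset$ consists of the pairs of $T_k$, the pairs of the copies, and the pairs $x\sqsubset z_{\ell'}$ with $x\in T^\ell$ and $x\leq\ell'$. This is a nested forest, and the covering pairs of $T_k$ and of its copies remain covering pairs.

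Take a proper colouring. Choose $\ell$ such that the set $A:=A(\ell)$, computed in $T_k$, has at least $k$ colours. Then choose $\ell'$ in $T^\ell$ such that $A':=A(\ell')$, computed in $T^\ell$, has at least $k$ colours. In $T_{k+1}$ we have $A(y_{\ell'})=A\cup A'\cup\{y_{\ell'}\}$ and $A(z_{\ell'})=A\cup\{z_{\ell'}\}$. If $A\cup A'$ has more than $k$ colours, we are done. Otherwise $A$ and $A'$ have the same $k$ colours. Since $z_{\ell'}$ covers every element of $A'$, the set $A(z_{\ell'})$ has $k+1$ colours.

By Fact \ref{fact:basic}(c), each pair $x\sqsubset z$ is joined by a unique sequence of covering pairs. Pick $b\in U$ and let $c(x,z)$ be $b$ times the number of these pairs. This makes $T_k$ a weighted forest, and $G_U(T_k)$ contains the covering graph as a subgraph.
\end{proof}

\section{Weighted forests of large chromatic number}

Let $W$ be a subset of a weighted forest. We denote by $\chi_p(W)$ the chromatic number of the graph on $W$ whose edges are the pairs $x\sqsubset y$ with $c(x,y)\notin p\ZZ$. Clearly $\chi_p(W\cup W')\leq\chi_p(W)+\chi_p(W')$. The sets of Fact \ref{fact:potential} satisfy $\chi_p\leq p$, since $t$ modulo $p$ is a proper colouring.

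Throughout this section $q$ is a power of $p$, and $\equiv$ denotes congruence modulo $q$. A \emph{copy modulo $q$} of a weighted forest $F$ in $W$ is an injective map $\varphi:F\to W$ which preserves $<$, $\sqsubset$ and their negations, and satisfies $c(\varphi(x),\varphi(y))\equiv c(x,y)$ for all $x\sqsubset y$.

\begin{theorem}\label{thm:forcing}
For every weighted forest $F$ there is an integer $N(F,q)$ such that every subset $W$ of a weighted forest with $\chi_p(W)>N(F,q)$ contains a copy of $F$ modulo $q$.
\end{theorem}

We need four lemmas. In their statements $N$ is a non-negative integer. For an element $m$, put
\[\Out(m):=\{z: m<z\text{ and }m\not\sqsubset z\}.\]

\subsection{Branches and levels}

\begin{lemma}\label{lem:branch}
If $\chi_p(W)>N+p$, then $W$ has subsets $W_1,W_2$ with $\chi_p(W_1),\chi_p(W_2)>N$ such that $x\parallel y$ for all $x\in W_1$ and $y\in W_2$.
\end{lemma}
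\begin{proof}
For $x\in W$ put $W_x:=\{y\in W:x\leq y\}$, and let $A$ be the set of $x\in W$ with $\chi_p(W_x)>N$. If $A$ has two incomparable elements, Fact \ref{fact:basic}(a) gives the result. Otherwise $A$ is a chain and $\chi_p(A)\leq p$. The set $W\setminus A$ is covered by the sets $W_x$ with $x$ minimal in $W\setminus A$. Each has $\chi_p\leq N$ and no edge joins two of them. Thus $\chi_p(W)\leq N+p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:levels}
If $\chi_p(W)>2(N+p)$, there are $m\in W$ and $C\subseteq W\cap\Out(m)$ such that $\chi_p(C)>N$ and, for each $v\in C$, some $z\in W$ satisfies $m\sqsubset z$ and $v\sqsubset z$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the graph on $W$ whose edges are all the pairs $x\sqsubset y$. Every non-empty set $X$ which is connected in $\Gamma$ has a least element. Indeed, let $m$ be minimal in $X$. If $y\in X$ and $y\geq m$, then each neighbour of $y$ in $X$ is comparable or equal to $m$ by (N1), and so is at least $m$.

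Passing to a component, we may assume that $\Gamma$ is connected. Let $r$ be the least element of $W$ and let $L_i$ be the set of vertices at distance $i$ from $r$ in $\Gamma$. Using one palette for the even levels and another for the odd levels, we see that some component $X$ of some $\Gamma[L_i]$ has $\chi_p(X)>N+p$. Let $m$ be the least element of $X$ and put $C:=X\cap\Out(m)$. The set $X\setminus C$ lies in $\{m\}\cup\{z:m\sqsubset z\}$, so $\chi_p(C)>N$.

\smallskip
\noindent\textbf{Claim:} If $w\in\Out(m)$ and $y\notin\Out(m)$ are adjacent in $\Gamma$, then $m\sqsubset y$ and $w\sqsubset y$.

\noindent\textbf{Proof of Claim.} By (N1), either $y\leq m$ or $y>m$. If $y\leq m$, then $y\sqsubset w$, hence $m\sqsubset w$ by (N3), which is false. So $y>m$, and $m\sqsubset y$ since $y\notin\Out(m)$. Now $y\sqsubset w$ would again give $m\sqsubset w$. Hence $w\sqsubset y$.\hfill$\blacksquare$

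\smallskip
Let $v\in C$ and let $r=x_0,\dots,x_i=v$ be a shortest path in $\Gamma$. We have $r\notin\Out(m)$, so there is a last $x_h$ outside $\Out(m)$, and $h<i$. By the Claim, $m\sqsubset x_h$ and $x_{h+1}\sqsubset x_h$. Thus $x_h$ is adjacent to $m\in L_i$, which forces $h=i-1$. Take $z:=x_{i-1}$.
\end{proof}

\subsection{All residues occur}

\begin{lemma}\label{lem:shift}
Suppose that each $v\in W$ is given a non-empty set $R(v)\subseteq\ZZ/q\ZZ$, and that $R(v)\supseteq c(v,w)+R(w)$ whenever $v\sqsubset w$ in $W$. Then the set of $v\in W$ with $R(v)\neq\ZZ/q\ZZ$ has $\chi_p\leq2^q$.
\end{lemma}
\begin{proof}
Colour $v$ by $R(v)$. If the two ends of an edge $v\sqsubset w$ have the same colour $R$, then $R$ is invariant under translation by $c(v,w)$. This weight is prime to $p$, so it generates $\ZZ/q\ZZ$. Hence $R=\ZZ/q\ZZ$.
\end{proof}

Put $g(N):=2(N+2^q+p)+2^q+1$.

\begin{lemma}\label{lem:anchor}
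If $\chi_p(W)>g(N)$, there are $m\in W$ and $C\subseteq W\cap\Out(m)$ with $\chi_p(C)>N$ and the following property. For all $v\in C$ and $a,b\in\ZZ$, some $z\in W$ satisfies
\[m\sqsubset z,\qquad v\sqsubset z,\qquad c(m,z)\equiv a,\qquad c(v,z)\equiv b.\]
\end{lemma}
\begin{proof}
The $\sqsubset$-maximal elements of $W$ form an independent set. For any other $v\in W$, let $R(v)$ be the set of residues of the weights $c(v,z)$ with $z\in W$ and $v\sqsubset z$. By additivity, Lemma \ref{lem:shift} applies to these elements. So the set $W'$ of those $v$ with $R(v)=\ZZ/q\ZZ$ has $\chi_p(W')>2(N+2^q+p)$.

Lemma \ref{lem:levels}, applied to $W'$, gives $m\in W'$ and $C'\subseteq W'\cap\Out(m)$ with $\chi_p(C')>N+2^q$, such that for each $v\in C'$ the set
\[R'(v):=\{c(v,y)-c(m,y)\bmod q:\ y\in W',\ m\sqsubset y,\ v\sqsubset y\}\]
is non-empty. If $v\sqsubset w$ in $C'$, any $y$ counted for $w$ is counted for $v$, so $R'(v)\supseteq c(v,w)+R'(w)$. By Lemma \ref{lem:shift} again, the set $C$ of $v\in C'$ with $R'(v)=\ZZ/q\ZZ$ has $\chi_p(C)>N$.

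Let $v\in C$ and $a,b\in\ZZ$. Choose $y\in W'$ with $m\sqsubset y$, $v\sqsubset y$ and $c(v,y)-c(m,y)\equiv b-a$. Since $y\in W'$, there is $z\in W$ with $y\sqsubset z$ and $c(y,z)\equiv a-c(m,y)$. This $z$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forcing}}

We use induction on $|F|$, the empty forest being trivial. We write $N(F)$ for $N(F,q)$ and ``copy'' for ``copy modulo $q$''.

\smallskip
\noindent\textbf{Case 1:} $F$ has at least two minimal elements.

By (N1), $F$ splits into non-empty parts $F_1,F_2$ such that each element of $F_1$ is incomparable to each element of $F_2$. By Lemma \ref{lem:branch}, we may take $N(F):=\max\{N(F_1),N(F_2)\}+p$.

\smallskip
\noindent\textbf{Case 2:} $F$ has a least element $r$.

Let $Z$ be the set of minimal elements of $\{z\in F:r\sqsubset z\}$. For $z\in Z$ put $F_z:=\{y\in F:z\leq y\}$. Let $F'$ be obtained from $F$ by deleting $r$ and all the sets $F_z\setminus\{z\}$. The elements of $Z$ are leaves of $F'$, and the other elements of $F'$ lie in $\Out(r)$. By (N3),
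\begin{equation}\label{eq:below}
x<z\text{ and }z\in Z\quad\text{imply}\quad x\sqsubset z.
\end{equation}
The forests $F'$ and $F_z$ are smaller than $F$. Put
\[N(F):=g(N(F'))+\sum_{z\in Z}N(F_z),\]
and suppose that $\chi_p(W)>N(F)$.

For $z\in Z$, let $E_z$ be the set of $v\in W$ such that no copy of $F_z$ in $W$ sends $z$ to $v$. The set $E_z$ contains no copy of $F_z$, so $\chi_p(E_z)\leq N(F_z)$. Hence $W_1:=W\setminus\bigcup_{z\in Z}E_z$ has $\chi_p(W_1)>g(N(F'))$. Apply Lemma \ref{lem:anchor} to $W_1$. It gives $m$ and $C$ with $\chi_p(C)>N(F')$, so there is a copy $\varphi$ of $F'$ in $C$.

We define $\psi$ on $\{r\}\cup F'$. Put $\psi(r):=m$, and $\psi(x):=\varphi(x)$ for $x\in F'\setminus Z$. For $z\in Z$, use Lemma \ref{lem:anchor} to choose $\psi(z)\in W_1$ with
\[m\sqsubset\psi(z),\qquad\varphi(z)\sqsubset\psi(z),\qquad c(m,\psi(z))\equiv c(r,z),\qquad c(\varphi(z),\psi(z))\equiv0.\]
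Then $\psi$ is a copy of $\{r\}\cup F'$. Indeed, the pairs containing $r$ are correct because $C\subseteq\Out(m)$ and by the choice of the elements $\psi(z)$. The pairs inside $F'\setminus Z$ are correct because $\varphi$ is a copy. Let $z\in Z$ and $x\in F'\setminus\{z\}$. If $x\parallel z$, then $\psi(x)\parallel\psi(z)$ by Fact \ref{fact:basic}(a). Otherwise $x<z$ and $x\notin Z$. By (\ref{eq:below}) we have $\psi(x)\sqsubset\varphi(z)\sqsubset\psi(z)$, and $c(\psi(x),\psi(z))\equiv c(x,z)$.

Since $\psi(z)\notin E_z$, we can extend $\psi$ to each $F_z$ by a copy of $F_z$ in $W$. It remains to check the pairs $x,y$ with $y\in F_z\setminus\{z\}$ and $x\notin F_z$. Suppose that $x\parallel z$. Then $x$ lies in $F'$ or in some $F_{z'}$ with $z'\neq z$, and Fact \ref{fact:basic}(a) gives both $x\parallel y$ and $\psi(x)\parallel\psi(y)$. Otherwise $x<z$, so $x\in\{r\}\cup F'$. By (\ref{eq:below}),
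\[x\sqsubset z<y\qquad\text{and}\qquad\psi(x)\sqsubset\psi(z)<\psi(y).\]
By Fact \ref{fact:basic}(b), each of $x\sqsubset y$ and $\psi(x)\sqsubset\psi(y)$ is equivalent to $z\sqsubset y$. When they hold, the two weights are congruent by additivity. Thus $\psi$ is a copy of $F$ in $W$.\hfill$\Box$

\section{$\chi$-minimality}

In this section we prove Theorem \ref{thm:main}. We first show that every admissible word gives a $\chi$-minimal class. We then show that periodic words do not suffice, and we construct the words that we need.

\subsection{The class attached to a Toeplitz word}

\begin{proposition}\label{prop:minimal}
If $U$ is admissible, then $\GG_U$ is $\chi$-minimal.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:burling}, the chromatic number is unbounded on $\GG_U$. Let $H:=G_U(F)$. Since $U$ is Toeplitz and $F$ is finite, there is a power $q$ of $p$ such that, for each weight $n$ of $F$, the set $n+q\ZZ$ is included in $U$ or disjoint from $U$. Hence every copy of $F$ modulo $q$ in a weighted forest $S$ is an embedding of $H$ in $G_U(S)$. As $U$ is disjoint from $p\ZZ$, we have $\chi_p(S)\geq\chi(G_U(S))$. By Theorem \ref{thm:forcing}, $H$ embeds in $G_U(S)$ as soon as $\chi(G_U(S))>N(F,q)$. We conclude with Fact \ref{fact:rec}.
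\end{proof}

\begin{example}
Let $p:=2$ and let $U$ be the set of odd integers. Then $\GG_U$ is $\chi$-minimal and triangle-free. It contains every bipartite graph. To see this, order one side as a chain with no $\sqsubset$-pair, put the vertices of the other side $\sqsubset$-above all of it as incomparable leaves, and give weight $1$ to the edges and $0$ to the non-edges. Burling's graphs omit the $1$-subdivision of $K_5$ \cite{pawlik}, so this is already a third $\chi$-minimal class.
\end{example}

\subsection{Periodic words}

\begin{lemma}\label{lem:periodic}
If $U$ is periodic, some triangle-free $3$-colourable graph is not in $\GG_U$.
\end{lemma}
\begin{proof}
Let $q$ be a period of $U$ and let $V:=(\ZZ/5\ZZ)\times\{1,\dots,n\}$. Call a pair of elements of $V$ \emph{allowed} if their first coordinates differ by $\pm1$. There are $2^{5n^2}$ graphs on $V$ whose edges are all allowed, and they are triangle-free and $3$-colourable. We count those of the form $G_U(S)$, with $S$ a weighted forest on $V$.

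The order $<$ is determined by the immediate predecessor of each element, when there is one. The order $\sqsubset$ is then determined by giving, for each $z$, the least $x$ with $x\sqsubset z$, when there is one. So there are at most $(5n+1)^{10n}$ choices for the two orders. Fix them. Call $x$ \emph{heavy} if $|\{y:y\geq x\}|\geq n/10$, and \emph{light} otherwise. Every edge is a comparable pair, of one of three kinds.

\begin{itemize}
\item \emph{Two heavy elements.} By Fact \ref{fact:basic}(a), there are at most $50$ maximal heavy elements. Each comparable heavy pair lies in the chain of elements at or below one of them. By Fact \ref{fact:potential}, the edges inside such a chain are determined by a map from the chain to $\ZZ/q\ZZ$. This gives at most $q^{250n}$ choices.
\item \emph{Two light elements.} There are at most $5n\cdot n/10=n^2/2$ comparable light pairs.
\item \emph{One heavy and one light element.} Let $h_i$ be the number of heavy elements with first coordinate $i$. The number of allowed pairs of this kind is
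\[\sum_{i\in\ZZ/5\ZZ}\big(h_i(n-h_{i+1})+(n-h_i)h_{i+1}\big).\]
This expression is affine in each $h_i\in[0,n]$, so it attains its maximum at a point where every $h_i$ is $0$ or $n$. Since $5$ is odd, it is at most $4n^2$.
\end{itemize}

The count is therefore at most $(5n+1)^{10n}\,q^{250n}\,2^{9n^2/2}$. For large $n$ this is less than $2^{5n^2}$.
\end{proof}

\subsection{A general construction of Toeplitz words}

Let $\CC$ be as in Theorem \ref{thm:main} and let $\omega\geq2$ be its clique number. Choose $k\geq3$ such that all members of $\CC$ are $k$-colourable, and take $p\geq k$. Let $\HH$ be the class of $k$-colourable graphs with clique number at most $\omega$. It contains $\CC$ and all triangle-free $3$-colourable graphs.

For $a\in\ZZ^k$, put $\Delta(a):=\{a_i-a_j:i\neq j\}$. In the next definition, $D$ is the set of positions where the word has been decided and $U$ is the set of those where it takes the value $1$. The tuple $a$ reserves room for later steps.

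\begin{definition}
A \emph{stage} is a triple $(U,D,a)$, where $U\subseteq D$ are periodic subsets of $\ZZ$ and $a\in\ZZ^k$, such that:
\begin{enumerate}[(S1)]
\item $U=-U$, $U$ is disjoint from $p\ZZ$, and $\Cay(U)$ has clique number at most $\omega$;
\item the entries of $a$ are pairwise incongruent modulo $p$;
\item $\Delta(a)$ is disjoint from $D\cup(U+U)$, and $\Delta(a)+\Delta(a)$ is disjoint from $U$.
\end{enumerate}
A stage $(U',D',a')$ \emph{extends} $(U,D,a)$ if $D\subseteq D'$ and $U'\cap D=U$.
\end{definition}

Extension is transitive, and $(\emptyset,\emptyset,(1,\dots,k))$ is a stage. If $q$ is a common period of $U$ and $D$, conditions (S2) and (S3) depend only on $a$ modulo $q$. We shall also use the fact that a coset of $q\ZZ^n$ is not covered by finitely many affine hyperplanes. Thus every such coset contains a point at which finitely many given non-zero linear forms avoid a given finite set of values.

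\begin{lemma}\label{lem:freeze}
For every stage $(U,D,a)$ and every finite $Y\subseteq\ZZ$, there is an extension $(U,D',a')$ with $Y\subseteq D'$.
\end{lemma}
\begin{proof}
Let $q$ be a common period of $U$ and $D$. Choose $a'$ congruent to $a$ modulo $q$ with $\Delta(a')\cap Y=\emptyset$. For a sufficiently large power $q'$ of $p$, the set $\Delta(a')$ is disjoint from $Y+q'\ZZ$. Put $D':=D\cup(Y+q'\ZZ)$.
\end{proof}

\begin{lemma}\label{lem:insert}
For every stage $(U,D,a)$ and every $H\in\HH$, there are an extension $(U',D',a')$ and a weighted forest $S$ such that $G_{U'}(S)$ is isomorphic to $H$ and all weights of $S$ lie in $D'$.
\end{lemma}
\begin{proof}
Let $q$ be a common period of $U$ and $D$, and let $\gamma:V(H)\to\{1,\dots,k\}$ be a proper colouring. Choose integer labels $t_x$, for $x\in V(H)$, with $t_x\equiv a_{\gamma(x)}\pmod q$, such that the sum $t_x+t_y+t_z$ determines the multiset $\{x,y,z\}$. Put
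\[T:=\{t_y-t_x:x\text{ and }y\text{ are adjacent in }H\}.\]
Then $T=-T$ and $T\subseteq\Delta(a)+q\ZZ$. In particular $T$ is disjoint from $p\ZZ$.

Choose $a'$ congruent to $a$ modulo $q$ such that $\Delta(a')$ is disjoint from $T\cup(T+T)$ and $\Delta(a')+\Delta(a')$ is disjoint from $T$. This is possible because each linear form involved is non-zero, except for some forms in $\Delta(a')+\Delta(a')$ which vanish identically, and $0\notin T$. Let $q'\geq q$ be a power of $p$ so large that these disjointness relations hold modulo $q'$ and
\begin{equation}\label{eq:sidon}
t_x+t_y+t_z\bmod q'\quad\text{determines the multiset }\{x,y,z\}.
\end{equation}
Put $T':=T+q'\ZZ$, $U':=U\cup T'$ and $D':=D\cup T'$. By (S3), $T'$ is disjoint from $D$, so $U'\cap D=U$.

\smallskip
\noindent\textbf{Claim 1:} $(U',D',a')$ satisfies (S2) and (S3).

\noindent\emph{Proof.} Since $a'$ is congruent to $a$ modulo $q$, (S2) holds, $\Delta(a')$ avoids $D\cup(U+U)$, and $\Delta(a')+\Delta(a')$ avoids $U$. By the choice of $a'$ and $q'$, the set $\Delta(a')$ avoids $T'\cup(T'+T')$, and $\Delta(a')+\Delta(a')$ avoids $T'$. Finally, $\Delta(a')-T'$ is included in $\Delta(a)+\Delta(a)+q\ZZ$, which avoids $U$. So $\Delta(a')$ avoids $U+T'$.\hfill$\blacksquare$

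\smallskip
\noindent\textbf{Claim 2:} $(U',D',a')$ satisfies (S1).

\noindent\emph{Proof.} Only the clique number needs an argument. By (S3), $T'$ avoids $U+U$ and $T'+T'$ avoids $U$. So no triangle of $\Cay(U')$ has both an edge of $\Cay(U)$ and an edge of $\Cay(T')$. Hence each clique of $\Cay(U')$ is a clique of one of these two graphs.

Consider a clique of $\Cay(T')$ with $s\geq2$ vertices. After a translation it contains $0$. Each of its other $s-1$ elements is congruent modulo $q'$ to $t_y-t_x$, for some ordered pair $(x,y)$ of adjacent vertices of $H$. These pairs are distinct, as $T'$ is disjoint from $q'\ZZ$. For two of them, $(x,y)$ and $(x',y')$, there are adjacent vertices $x'',y''$ such that
\[(t_y-t_x)-(t_{y'}-t_{x'})\equiv t_{y''}-t_{x''}\pmod{q'}.\]
By (\ref{eq:sidon}), the multisets $\{y,x',x''\}$ and $\{x,y',y''\}$ are equal. Since $x\neq y$, $x'\neq y'$ and $x''\neq y''$, we have $(y,x',x'')=(y',y'',x)$ or $(y,x',x'')=(y'',x,y')$. So either $y=y'$ and $x,x'$ are adjacent, or $x=x'$ and $y,y'$ are adjacent.

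Distinct ordered pairs, any two of which agree in a coordinate, all agree in the same coordinate. This common vertex and the $s-1$ other coordinates form a clique of $H$. Thus $s\leq\omega$.\hfill$\blacksquare$

\smallskip
Order $V(H)$ as a $\sqsubset$-chain $S$ with weights $c(x,y):=t_y-t_x$. Then $G_{U'}(S)$ is the lexicographical sum of the labelled vertices of $H$. Each weight lies in $\Delta(a)+q\ZZ$ or in $q\ZZ$, so it is not in $U$. By (\ref{eq:sidon}), it lies in $T'$ exactly when $x$ and $y$ are adjacent in $H$. Hence $G_{U'}(S)=H$. To finish, apply Lemma \ref{lem:freeze} to the set of weights of $S$.
\end{proof}

\subsection{Distinct classes}

We say that a word $B$ \emph{agrees} with a stage $(U,D,a)$ if $B\cap D=U$. Two of our classes will be told apart by the chromatic number needed to force a given graph.

\begin{lemma}\label{lem:split}
Every stage $(U,D,a)$ with $U\neq\emptyset$ has two extensions $\Sigma_0$ and $\Sigma_1$ such that $\GG_{B_0}\neq\GG_{B_1}$ whenever $B_0$ and $B_1$ are admissible words agreeing with $\Sigma_0$ and $\Sigma_1$ respectively.
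\end{lemma}
\begin{proof}
By Lemma \ref{lem:periodic}, there is $H\in\HH\setminus\GG_U$. Let $\Sigma_1:=(U_1,D_1,a^1)$ and $S$ be given by Lemma \ref{lem:insert} for this graph. Let $q$ be a common period of $U_1$ and $D_1$, and put $N:=N(S,q)$. By Lemma \ref{lem:burling}, there is a weighted forest $S_0$ such that $G:=G_U(S_0)$ has chromatic number greater than $N$. Since $G\in\GG_U$, the graph $H$ does not embed in $G$. Let $\Sigma_0$ be obtained from $(U,D,a)$ by applying Lemma \ref{lem:freeze} to the set of weights of $S_0$.

If $B_0$ agrees with $\Sigma_0$, then $G=G_{B_0}(S_0)$ belongs to $\GG_{B_0}$. Let $B_1$ be admissible and agree with $\Sigma_1$, and suppose that $G=G_{B_1}(S')$ for some $S'$. Then $\chi_p(S')>N$, so $S'$ contains a copy of $S$ modulo $q$ by Theorem \ref{thm:forcing}. The weights of this copy lie in $D_1$, and they belong to $B_1$ exactly when the corresponding weights of $S$ belong to $U_1$. Hence $H$ embeds in $G$, a contradiction. So $G\notin\GG_{B_1}$.
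\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Enumerate the members of $\HH$ up to isomorphism as $H_0,H_1,\dots$, with $H_0:=K_2$. Enumerate the integers as $n_0,n_1,\dots$. We attach a stage $\Sigma_\sigma$ to each finite binary sequence $\sigma$, starting with $(\emptyset,\emptyset,(1,\dots,k))$ for the empty sequence.

Suppose that $\Sigma_\sigma$ is defined and $\sigma$ has length $i$. Extend it by Lemma \ref{lem:insert} with $H:=H_i$, and then by Lemma \ref{lem:freeze} with $Y:=\{n_i\}$. The first component of the resulting stage is non-empty, because $K_2$ has been inserted. Let $\Sigma_{\sigma0}$ and $\Sigma_{\sigma1}$ be the two extensions of this stage given by Lemma \ref{lem:split}.

For an infinite binary sequence $\tau$, let $B_\tau$ be the union of the first components of the stages $\Sigma_\sigma$, where $\sigma$ runs over the initial segments of $\tau$. By the definition of extension, $B_\tau$ agrees with each of these stages and with the intermediate ones. Every integer $n$ belongs to the set $D$ of one such stage $(U,D,a)$. If $q$ is a common period of $U$ and $D$, then $n+q\ZZ$ is included in $B_\tau$ or disjoint from it. So $B_\tau$ is Toeplitz. It is also non-empty and disjoint from $p\ZZ$, hence admissible. By Proposition \ref{prop:minimal}, $\GG_{B_\tau}$ is $\chi$-minimal.

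Each $H_i$ belongs to $\GG_{B_\tau}$, since the weights used to represent it were placed in $D$. Thus $\CC\subseteq\GG_{B_\tau}$. The graph $\Cay(B_\tau)$ is an increasing union of graphs with clique number at most $\omega$. By Fact \ref{fact:clique}, the clique number of $\GG_{B_\tau}$ is at most $\omega$, and hence equal to $\omega$.

Finally, if $\tau\neq\tau'$, then Lemma \ref{lem:split}, applied at the first position where they differ, gives $\GG_{B_\tau}\neq\GG_{B_{\tau'}}$.\hfill$\Box$

\section{Proof of Theorem \ref{thm:infinite}}

Apply the construction above to $\CC:=\{K_2\}$, and let $\GG$ be one of the $2^{\aleph_0}$ resulting classes. Enumerate its members up to isomorphism as $G_0,G_1,\dots$, and let $G$ be their disjoint union. This graph is countable and triangle-free, and its chromatic number is infinite. Since $\GG$ is hereditary and closed under disjoint unions, the age of $G$ is $\GG$. Distinct $\chi$-minimal classes are incomparable, so the ages obtained in this way are pairwise incomparable.

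Let $G'$ be an induced subgraph of $G$ of infinite chromatic number, and let $G'_n$ be its trace on $G_n$. The graphs $G'_n$ belong to $\GG$ and their chromatic numbers are unbounded. By Fact \ref{fact:rec}, each $G_i$ embeds in infinitely many of them. So we can choose $j_0<j_1<\cdots$ and an embedding of $G_i$ in $G'_{j_i}$ for each $i$. The union of these maps embeds $G$ in $G'$.\hfill$\Box$

\end{document}
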